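\documentclass[10pt, reqno]{amsart}
\usepackage{amsthm, amsmath, amsfonts, amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\TT}{\mathcal T}
\newcommand{\MM}{\mathcal M_3}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{A short proof of the Bers theorem for $\SL(3,\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a closed surface of genus at least $2$. El Emam and Sagman showed, by means of complex affine spheres, that the Labourie--Loftin parametrization of the $\SL(3,\R)$-Hitchin component of $S$ and Bers' simultaneous uniformization are restrictions of one mapping class group equivariant holomorphic map. We give a short proof of their theorem. It needs no transport along complex vector fields, no real analytic regularity theory and no moduli space of solutions. Along the way we show that $\Delta_h-2$ is invertible for every Bers metric $h$, which El Emam and Sagman had proved for an open and dense set of such metrics.
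\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $S$ be a closed oriented surface of genus at least $2$, let $\overline S$ be $S$ with its orientation reversed, and let $\TT(S)$ and $\TT(\overline S)$ be their Teichm\"uller spaces. Uniformization attaches a Fuchsian representation to each point of $\TT(S)$. Bers \cite{SU} complexified this correspondence: if $\TT(S)$ is regarded as the diagonal of $\TT(S)\times\TT(\overline S)$, then uniformization extends holomorphically to the whole product, and its values there are the quasi-Fuchsian representations.

For $\SL(3,\R)$, the role of the Fuchsian representations is played by the Hitchin component $\mathrm{Hit}_3(S)$ \cite{Hi}. Write $\MM(S)\to\TT(S)$ for the vector bundle of holomorphic cubic differentials, and identify $\TT(S)$ with its zero section. Labourie \cite{Lab} and Loftin \cite{Lof} proved that the holonomy of hyperbolic affine spheres gives a diffeomorphism
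\[
\LL\colon \MM(S)\to \mathrm{Hit}_3(S)
\]
that commutes with the mapping class group $\MCG(S)$. In \cite{ES}, El Emam and Sagman found the corresponding version of Bers' theorem. The purpose of this paper is to prove it in a few pages.

\subsection{The Bers theorem for $\SL(3,\C)$}
Set $\PP=\MM(S)\times\MM(\overline S)$. We view $\LL$ as a map on the diagonal $\{([c,Q],[\overline c,\overline Q])\}\subset\PP$. The group $\MCG(S)$ acts on $\PP$ diagonally, and $\C^*$ acts by
\[
\zeta\cdot([c_1,Q_1],[\overline{c_2},\overline{Q_2}])=([c_1,\zeta Q_1],[\overline{c_2},\zeta^{-1}\overline{Q_2}]).
\]
As in \cite{ES}, the character variety $\chi(\pi_1(S),\SL(3,\C))$ is the Hausdorff quotient of $\mathrm{Hom}(\pi_1(S),\SL(3,\C))$ by conjugation, and a map into it is called holomorphic if it has local holomorphic lifts to $\mathrm{Hom}(\pi_1(S),\SL(3,\C))$.

\begin{thma}[El Emam--Sagman]
There is a connected open set $\Omega\subset\PP$, invariant under $\MCG(S)$ and $\C^*$ and containing the diagonal, $\MM(S)\times\TT(\overline S)$ and $\TT(S)\times\MM(\overline S)$, on which $\LL$ has a unique holomorphic extension
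\[
\LL_\C\colon\Omega\to\chi(\pi_1(S),\SL(3,\C)).
\]
The map $\LL_\C$ is $\MCG(S)$-equivariant, and each of its values is the holonomy of a positive hyperbolic complex affine sphere. On $\TT(S)\times\TT(\overline S)$ it is Bers' simultaneous uniformization, followed by the irreducible representation $\PSL(2,\C)\to\SL(3,\C)$.
\end{thma}

This is \cite[Theorem A]{ES}, together with the $\C^*$-invariance that is also proved there.

\subsection{The analytic result}
A pair $(c_1,\overline{c_2})$ of oppositely oriented complex structures determines a complex-valued metric $h$ of curvature $-1$, its Bers metric. The affine spheres in Theorem A come from solutions $u\colon S\to\C$ of the Gauss equation
\begin{equation}\label{eq:gauss}
G(u):=\Delta_hu-e^{2u}+fe^{-4u}+1=0,
\end{equation}
where $f$ is a constant multiple of $Q_1\overline{Q_2}/h^3$. If one of the cubic differentials is zero, then $u=0$ is a solution. To perturb it one has to invert $\Delta_h-2$, and since $h$ is not real there is no maximum principle.

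\begin{thmb}
For every pair $(c_1,\overline{c_2})$ of smooth, oppositely oriented complex structures on $S$, with Bers metric $h$, the operator $\Delta_h-2$ is invertible on $C^\infty(S,\C)$.
\end{thmb}

In \cite[Theorem D]{ES} this is proved for an open and dense set of pairs, and the authors state their belief that it holds for all of them.

\subsection{Outline of the paper}
Sections \ref{sec:prelim} and \ref{sec:cas} set up Bers metrics and complex affine spheres. We work in a frame of two commuting complex vector fields, in which the local computations are the same as for real affine spheres. The proof then has three steps, each of which replaces a long argument of \cite{ES}.

\begin{enumerate}
\item \emph{Invertibility} (Section \ref{sec:laplacian}). We pair an element of the kernel of $\Delta_h-2$ with test functions made from a Cauchy transform on $\CP^1$. The outcome is a holomorphic vector field on a closed surface of genus at least $2$, which must vanish. In \cite{ES}, invertibility comes from a continuity method that uses analyticity of eigenfunctions, the Cauchy--Kovalevskaya theorem and the deformation theory of \cite{ElE}.

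\item \emph{The domain} (Section \ref{sec:newton}). Harmonic maps select one equation \eqref{eq:gauss} for each point of $\PP$. We obtain $\Omega$ from the set on which Newton's method, started at a natural initial guess, converges. Invariance is then automatic, and there are no local sections to glue.

\item \emph{Holomorphicity} (Section \ref{sec:holo}). The selection by harmonic maps is only smooth. However, the $\overline\partial$-derivatives on $\PP$ have canonical lifts to $\PP\times S$ that annihilate the coefficients of \eqref{eq:gauss}. They therefore annihilate the solution, and then the holonomy. This takes the place of the Fr\'echet manifold of solutions in \cite{ES} and of its quotient by pairs of isotopies.
\end{enumerate}

No result of \cite{ES} or of its sequels is used. We quote Bers' theorem, the real Labourie--Loftin theory, harmonic diffeomorphisms between hyperbolic surfaces, and textbook facts on elliptic operators and on $\overline\partial$. Each is stated where it is needed. We do not reprove Theorems B and C of \cite{ES}, which concern the space of all infinitesimally rigid complex affine spheres and an obstruction to global extension.

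\subsection{Related work}
Complex affine spheres, Equation \eqref{eq:gauss}, and the plan of perturbing its known solutions all come from \cite{ES}. Section \ref{sec:cas} rederives what we need from \cite[\S3]{ES}, with the moving frame used in the real case by Wang \cite{Wa} and Loftin \cite{Lof}. Bers metrics are due to Bonsante and El Emam \cite{BEE}, and holomorphic extensions of the Laplacian were considered earlier by Kim \cite{Kim}.

Two of our steps have precursors in \cite{ES}. The test functions of step (1) are infinitesimal variations of Bers metrics, and such variations are used in \cite[\S5.4]{ES} to pass invertibility from one metric to a nearby one. Step (3) rests on the observation, made in \cite[\S6.3]{ES} for pairs of isotopies, that a rigid solution follows its data when the data move along a complex vector field. The Cauchy transforms of step (1) are the potentials of Ahlfors \cite{Ah} and Bers \cite{Bin}, and formula \eqref{eq:v} is the linearization of Liouville's classical formula for metrics of constant curvature. Choosing representatives by harmonic maps is standard in Teichm\"uller theory; see Wolf \cite{Wo}.

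The closest later work is \cite{ES2}, where El Emam and Sagman treat all rank $2$ Hitchin components, prove further properties of the extension, and streamline parts of their argument. That proof still takes the quotient of a Fr\'echet manifold with the help of complex Lie derivatives. For a general group it uses the analytic Fredholm theorem, and it reaches a neighbourhood of a dense part of the loci where one differential vanishes. Its framework is applied in \cite{EMRST}. The simpler rank $1$ construction in \cite{ES3} takes place over a fixed pair $(c,\overline c)$, where $h$ is Riemannian. Rungi and Tamburelli \cite{RT} independently studied related representations through minimal Lagrangian surfaces in bi-complex hyperbolic space.

\section{Preliminaries}\label{sec:prelim}
Complex structures are smooth and functions are complex-valued. We identify tensors on $S$ with $\pi_1(S)$-invariant tensors on the universal cover $\widetilde S$, and we extend them complex linearly to $\C TS=TS\otimes\C$. The letter $t$ is the standard coordinate on $\C\subset\CP^1$.

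\subsection{Bers' theorem in families}\label{sec:bers}
For the following, see \cite{SU,Bfib} and \cite[Chapter 6]{Hub}.

\begin{thm}[Bers]\label{thm:bers}
Let $c_1$ and $\overline{c_2}$ be complex structures on $S$ and $\overline S$. There are a quasi-Fuchsian representation $r\colon\pi_1(S)\to\PSL(2,\C)$, whose domain of discontinuity has components $D^+$ and $D^-$, and $r$-equivariant biholomorphisms
\[
z\colon(\widetilde S,c_1)\to D^+,\qquad w\colon(\widetilde S,\overline{c_2})\to D^-.
\]
The triple $(r,z,w)$ is unique up to a M\"obius transformation. Normalize it so that three fixed, pairwise non-commuting elements of $\pi_1(S)$ have attracting fixed points $0,1,\infty$. Then $r$ is a holomorphic function of $([c_1],[\overline{c_2}])$, and the domains $D^\pm$ sweep out open subsets of $\TT(S)\times\TT(\overline S)\times\C$. The quotients of these two subsets by $\pi_1(S)$ are, as holomorphic families, the pull-backs of the universal curves over $\TT(S)$ and $\TT(\overline S)$.
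\end{thm}

We always use this normalization, and we write $\gamma$ for the M\"obius map $r(\gamma)$ as well as for the deck transformation. Given a representative $(c_1,Q_1,\overline{c_2},\overline{Q_2})$ of $p\in\PP$, write
\[
Q_1=q_1(z)\,dz^3,\qquad \overline{Q_2}=q_2(w)\,dw^3 .
\]
The functions $q_1$ on $D^+$ and $q_2$ on $D^-$ depend only on $p$. The holomorphic sections of $\MM(S)$ are exactly the fibrewise cubic differentials that are holomorphic on the universal curve \cite{Bhd}. By the last sentence of Theorem \ref{thm:bers},
\begin{equation}\label{eq:holdata}
r(\gamma)(t),\quad q_1(t),\quad q_2(t)\quad\text{are holomorphic functions of }(p,t).
\end{equation}

\subsection{Bers metrics}\label{sec:metrics}
The maps $z$ and $w$ induce opposite orientations, so $dz$ and $dw$ are linearly independent over $\C$ at each point. Let $(\partial_z,\partial_w)$ be the frame of $\C T\widetilde S$ \textbf{dual to the coframe $(dz,dw)$}. Subscripts denote derivatives in this frame, so that
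\[
du=u_z\,dz+u_w\,dw.
\]
Note that $\partial_z$ is in general not the Wirtinger derivative of the chart $z$. Since $dz$ and $dw$ are closed, $\partial_z$ and $\partial_w$ commute. A function $u$ is holomorphic in $z$ if and only if $u_w=0$, and holomorphic in $w$ if and only if $u_z=0$. One can integrate by parts against $dz\wedge dw$, because $u_z\,dz\wedge dw=d(u\,dw)$.

The function $\delta=z-w$ has no zeros, as $D^+\cap D^-=\emptyset$. For $\gamma\in\pi_1(S)$ and any function $u$ on $\widetilde S$,
\begin{equation}\label{eq:transform}
(u\circ\gamma)_z=\gamma'(z)\,u_z\circ\gamma,\qquad (u\circ\gamma)_w=\gamma'(w)\,u_w\circ\gamma,\qquad \delta^2\circ\gamma=\gamma'(z)\gamma'(w)\,\delta^2 .
\end{equation}
Put $H=-2/\delta^2$. By \eqref{eq:transform}, the following objects descend to $S$:
\begin{equation}\label{eq:objects}
h=2H\,dz\,dw,\qquad \omega=\frac{dz\wedge dw}{\delta^2},\qquad \Delta_hu=-\delta^2u_{zw},\qquad f=\frac{q_1(z)q_2(w)}{4H^3}.
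\end{equation}
For the same reason they do not depend on the M\"obius normalization. The symmetric form $h$ is the \textbf{Bers metric} of $(c_1,\overline{c_2})$.

A \textbf{positive complex metric} is a symmetric form $g=2E\,dz\,dw$ on $S$, for some pair $(c_1,\overline{c_2})$, such that $E=g(\partial_z,\partial_w)$ has no zeros. Its Levi-Civita connection is given by
\[
\nabla^g_{\partial_z}\partial_z=\frac{E_z}{E}\partial_z,\qquad \nabla^g_{\partial_w}\partial_w=\frac{E_w}{E}\partial_w,\qquad \nabla^g_{\partial_z}\partial_w=\nabla^g_{\partial_w}\partial_z=0,
\]
since this connection is torsion-free and preserves $g$. In particular, $\Delta_h=\frac2H\partial_z\partial_w$ is the Laplacian of $h$.

\subsection{Harmonic representatives}\label{sec:harmonic}
Equation \eqref{eq:gauss} depends on a representative of $p\in\PP$, and the two factors of $p$ can be moved by different isotopies. We remove this freedom with a classical theorem.

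\begin{thm}[\cite{EeSa,Ha,Sa,SY,EL}]\label{thm:harmonic}
Between any two hyperbolic metrics on $S$ there is a unique harmonic map homotopic to the identity. It is a diffeomorphism, and it depends smoothly on parameters when the two metrics do.
\end{thm}

Hence, given $c_1$ and $Y\in\TT(S)$, there is exactly one $c_2$ in the class $Y$ for which the identity is harmonic from the hyperbolic metric of $c_1$ to that of $c_2$.

As $\TT(S)$ is contractible, we can fix a smooth trivialization $\TT(S)\times S$ of the universal curve, compatible with the markings. This picks a complex structure in each class. For $p\in\PP$, we take $c_1$ from this family and then $c_2$ as above. The class $p$ now determines $Q_1$ and $\overline{Q_2}$, and we call $(c_1,Q_1,\overline{c_2},\overline{Q_2})$ the \textbf{harmonic representative} of $p$. It has three properties.
\begin{enumerate}
\item[(H1)] The maps $z$ and $w$ are smooth on $\PP\times\widetilde S$.
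\item[(H2)] If $p$ is on the diagonal, then $c_1=c_2$ and $Q_1=Q_2$.
\item[(H3)] For each $p$, every mapping class contains a diffeomorphism $\phi$ that pulls back the harmonic representative of $p$ to that of $\phi^*p$.
\end{enumerate}
Property (H1) follows from Theorems \ref{thm:bers} and \ref{thm:harmonic}, and (H2) holds because isometries are harmonic. For (H3), choose $\phi$ in its class so that $\phi^*c_1$ belongs to the fixed family. The identity remains harmonic when both metrics are pulled back by $\phi$.

\section{Complex affine spheres}\label{sec:cas}

\subsection{The structure equations}
The following is the definition of \cite[\S3.4]{ES}, with the centre placed at the origin, so that the affine normal is the position vector.

\begin{defn}
Let $\sigma\colon\widetilde S\to\C^3$ be smooth and equivariant for a representation $\rho\colon\pi_1(S)\to\SL(3,\C)$, its \textbf{holonomy}. Suppose that the $2$-form $\theta(X,Y)=\det(X\sigma,Y\sigma,\sigma)$ has no zeros, and define a connection $\nabla$ and a symmetric form $g$ on $\C TS$ by
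\begin{equation}\label{eq:intrinsic}
X(Y\sigma)=(\nabla_XY)\sigma+g(X,Y)\,\sigma .
\end{equation}
Then $\sigma$ is a \textbf{positive hyperbolic complex affine sphere} if $g=2E\,dz\,dw$ is a positive complex metric and $\theta$ is its area form $iE\,dz\wedge dw$. One calls $g$ the \textbf{Blaschke metric} and $C=-2g((\nabla-\nabla^g)(\cdot,\cdot),\cdot)$ the \textbf{Pick tensor}.
\end{defn}

Now fix $(c_1,Q_1,\overline{c_2},\overline{Q_2})$ and $u\in C^\infty(S,\C)$. Prescribe $g=e^{2u}h$, so that $E=e^{2u}H$, and $C=Q_1+\overline{Q_2}$. These determine $\nabla$, and \eqref{eq:intrinsic} becomes the linear system
\begin{equation}\label{eq:system}
\sigma_{zz}=\frac{E_z}{E}\sigma_z-\frac{q_1}{2E}\sigma_w,\qquad \sigma_{zw}=E\sigma,\qquad \sigma_{ww}=\frac{E_w}{E}\sigma_w-\frac{q_2}{2E}\sigma_z .
\end{equation}
We call a solution $\sigma\colon\widetilde S\to\C^3$ \textbf{fundamental} if the matrix $F$ with columns $\sigma_z,\sigma_w,\sigma$ is everywhere invertible.

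\begin{prop}\label{prop:sphere}
If $u$ solves \eqref{eq:gauss}, then \eqref{eq:system} has a fundamental solution $\sigma$, unique up to $\mathrm{GL}(3,\C)$. It is equivariant for the representation $\rho\colon\pi_1(S)\to\SL(3,\C)$ given by
\begin{equation}\label{eq:rho}
\rho(\gamma)=(F\circ\gamma)\,\mathrm{diag}(\gamma'(z),\gamma'(w),1)\,F^{-1}.
\end{equation}
A constant multiple of $\sigma$ is a positive hyperbolic complex affine sphere with Blaschke metric $e^{2u}h$ and Pick tensor $Q_1+\overline{Q_2}$.
\end{prop}

\begin{proof}
The system \eqref{eq:system} is equivalent to $dF=F(A\,dz+B\,dw)$, where
\begin{equation}\label{eq:AB}
A=\begin{pmatrix}E_z/E&0&1\\-q_1/2E&0&0\\0&E&0\end{pmatrix},\qquad
B=\begin{pmatrix}0&-q_2/2E&0\\0&E_w/E&1\\E&0&0\end{pmatrix}.
\end{equation}
Using $(q_1)_w=(q_2)_z=0$ and $(\log H)_{zw}=H$, we find
\[
A_w-B_z-[A,B]=\Big((\log E)_{zw}-E+\frac{q_1q_2}{4E^2}\Big)\mathrm{diag}(1,-1,0)=H\,G(u)\,\mathrm{diag}(1,-1,0)=0 .
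\]
This is the integrability condition. Hence there is an invertible solution $F$ on $\widetilde S$, and every matrix solution is a constant matrix times $F$. Taking traces in \eqref{eq:AB} shows that $(\det F)/E$ is constant.

The form \eqref{eq:intrinsic} of the system is $\pi_1(S)$-invariant. So $\sigma\circ\gamma$ is again a fundamental solution, and it equals $\rho(\gamma)\sigma$ for a constant matrix $\rho(\gamma)$. By \eqref{eq:transform}, this matrix is given by \eqref{eq:rho}. It has determinant $1$ because $(E\circ\gamma)\gamma'(z)\gamma'(w)=E$. Finally, rescale $\sigma$ so that $\det F=iE$.
\end{proof}

\subsection{Two examples}

\begin{example}[The diagonal]\label{ex:real}
Let $c_1=c_2=c$ and $Q_1=Q_2=Q$. Then $w=\overline z$, the Bers metric is the hyperbolic metric of $c$, and $f\ge0$. In this case \eqref{eq:gauss} has a unique smooth real solution $u$; see \cite[Proposition 4.0.2]{Lof} or \cite[\S4]{Lab}. The system \eqref{eq:system} is then that of the real hyperbolic affine sphere with Blaschke metric $e^{2u}h$ and Pick tensor $Q+\overline Q$. Its holonomy is $\LL([c,Q])$, by the definition of $\LL$.
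\end{example}

\begin{example}[The quasi-Fuchsian locus]\label{ex:bers}
Let $Q_1=0$, $\overline{Q_2}=0$ and $u=0$. Identify $\C^3$ with the space of holomorphic vector fields on $\CP^1$, on which $\PSL(2,\C)$ acts by its irreducible representation, and put
\[
\sigma=\frac{(t-z)(t-w)}{\delta}\,\partial_t,\qquad\text{so that}\qquad \sigma_z=-\frac{(t-w)^2}{\delta^2}\,\partial_t,\quad \sigma_w=\frac{(t-z)^2}{\delta^2}\,\partial_t .
\]
These three fields are independent, and $\sigma_{zz}=-2\sigma_z/\delta$, $\sigma_{zw}=H\sigma$, $\sigma_{ww}=2\sigma_w/\delta$. So $\sigma$ is a fundamental solution of \eqref{eq:system}. It is the only holomorphic vector field that vanishes at $z$ and $w$ and has derivative $1$ at $z$. This description is M\"obius invariant, so the holonomy is $r$ followed by the irreducible representation.
\end{example}

\section{The Laplacian of a Bers metric}\label{sec:laplacian}
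In this section $(c_1,\overline{c_2})$ is an arbitrary pair. We write $W^{k,2}$ for the Sobolev space $W^{k,2}(S,\C)$.

\subsection{Ellipticity and symmetry}
A real covector that annihilates $\partial_z$ is a complex multiple of $dw$, and hence is zero, because $w$ is a local diffeomorphism. The same holds for $\partial_w$. Therefore $\Delta_h$ is elliptic. For $u,v\in C^\infty(S,\C)$, the form $u\,v_w\,dw+v\,u_z\,dz$ descends to $S$ and has differential $(uv_{zw}-vu_{zw})\,dz\wedge dw$. By Stokes' theorem,
\begin{equation}\label{eq:sym}
\int_Su\,(\Delta_hv)\,\omega=\int_Sv\,(\Delta_hu)\,\omega .
\end{equation}

\begin{lem}\label{lem:fredholm}
Let $\varphi\in C^\infty(S,\C)$. If $\Delta_h-\varphi$ is injective on $C^\infty(S,\C)$, then it is an isomorphism $W^{k+2,2}\to W^{k,2}$ for every $k\geq0$, and hence is invertible on $C^\infty(S,\C)$.
\end{lem}

\begin{proof}
On a closed manifold, an elliptic operator with smooth complex coefficients is Fredholm between Sobolev spaces. Its kernel consists of smooth functions, and its range is the annihilator of the kernel of its transpose \cite[Theorem 19.2.1]{Ho}. By \eqref{eq:sym}, the operator $\Delta_h-\varphi$ is its own transpose for the pairing $\int_Suv\,\omega$.
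\end{proof}

\subsection{Proof of Theorem B}
We use one standard fact about the Cauchy transform; see \cite{Bin} or \cite[Chapter IV]{Kra}. For $\mu\in L^\infty(\C)$, the function
\begin{equation}\label{eq:potential}
V(t)=-\frac{t(t-1)}{\pi}\int_\C\frac{\mu(\tau)}{\tau(\tau-1)(\tau-t)}\,d\mathrm{Area}(\tau)
\end{equation}
is continuous, satisfies $\partial V/\partial\overline t=\mu$ as a distribution, and is $O(|t|\log|t|)$ at infinity. In particular, $V\partial_t$ is a continuous vector field on $\CP^1$.

\begin{lem}\label{lem:test}
Let $O\subset\widetilde S$ be an open disc that projects injectively to $S$, and let $\psi\in C_c^\infty(O,\C)$. There is $v\in C^\infty(S,\C)$ such that $(\Delta_h-2)v$ equals $-\delta^3\psi_{zz}$ on $O$ and vanishes outside the projection of $O$.
\end{lem}

\begin{proof}
The function $\partial_w\overline z$ has no zeros, since $\partial_wz=0$ and $(dz,d\overline z)$ is a coframe. Define $\mu$ on $z(O)$ by $\mu(z)\,\partial_w\overline z=\delta\psi$. Extend it to the translates of $z(O)$ by the rule $(\mu\circ\gamma)\,\overline{\gamma'}/\gamma'=\mu$, and by zero to the rest of $\C$. Then $\mu$ is bounded. The function $V$ in \eqref{eq:potential} is smooth on $D^+$, where $\mu$ is smooth, and holomorphic on $D^-$, where $\mu=0$. On $\widetilde S$, put
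\begin{equation}\label{eq:v}
a=V(z),\qquad b=V(w),\qquad v=a_z+b_w-\frac{2(a-b)}{\delta}.
\end{equation}

We first check that $v$ descends to $S$. It is the divergence of $a\partial_z+b\partial_w$ with respect to the invariant form $\omega$. So, by \eqref{eq:transform}, $v\circ\gamma$ is given by the same formula \eqref{eq:v} with $V$ replaced by $(V\circ\gamma)/\gamma'$. Since $\mu$ is invariant, the continuous vector field $((V\circ\gamma)/\gamma'-V)\,\partial_t$ is holomorphic away from $\infty$ and $\gamma^{-1}(\infty)$, and hence on all of $\CP^1$. Its coefficient is thus a polynomial of degree at most $2$. Formula \eqref{eq:v} is linear in $V$ and gives zero for $V=1,t,t^2$. Hence $v\circ\gamma=v$.

Next, set $m=a_w=\mu(z)\,\partial_w\overline z$. This equals $\delta\psi$ on $O$ and vanishes outside the translates of $O$. Since $b_z=0$,
\begin{align*}
v_w&=m_z+b_{ww}-\frac{2(m-b_w)}{\delta}-\frac{2(a-b)}{\delta^2},\\
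v_{zw}&=m_{zz}-\frac{2m_z}{\delta}+\frac{2m}{\delta^2}-\frac{2(a_z+b_w)}{\delta^2}+\frac{4(a-b)}{\delta^3}
=\delta\Big(\frac m\delta\Big)_{zz}-\frac{2v}{\delta^2}.
\end{align*}
Multiplying by $-\delta^2$ gives $(\Delta_h-2)v=-\delta^3(m/\delta)_{zz}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{lem:fredholm}, it suffices to show that a smooth $u$ with $\Delta_hu=2u$ is zero. Take $O$, $\psi$ and $v$ as in Lemma \ref{lem:test}. By \eqref{eq:sym} and two integrations by parts,
\[
0=\int_Su\,(\Delta_hv-2v)\,\omega=-\int_O\delta u\,\psi_{zz}\,dz\wedge dw=-\int_O(\delta u)_{zz}\,\psi\,dz\wedge dw .
\]
As $O$ and $\psi$ are arbitrary, $(\delta^2u_z)_z=\delta\,(\delta u)_{zz}=0$ on $\widetilde S$. So $\delta^2u_z$ is a holomorphic function of $w$. By \eqref{eq:transform} it satisfies $(\delta^2u_z)\circ\gamma=\gamma'(w)\,\delta^2u_z$, and therefore it defines a holomorphic vector field on $D^-/\pi_1(S)$. This is a closed Riemann surface of genus at least $2$, so the field vanishes. Thus $u_z=0$, and $2u=-\delta^2u_{zw}=0$.
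\end{proof}

\section{Extending the Labourie--Loftin parametrization}\label{sec:extension}
From now on, each $p\in\PP$ carries its harmonic representative, and $G(p,u)$ is the corresponding expression \eqref{eq:gauss}.

\subsection{Solving the Gauss equation}\label{sec:newton}
For $k\ge0$ the space $W^{k+2,2}$ is a Banach algebra. Together with (H1), this shows that $G\colon\PP\times W^{k+2,2}\to W^{k,2}$ is smooth. Its derivative in $u$ is
\[
L_{p,u}=\Delta_h-2e^{2u}-4fe^{-4u}.
\]
If $u\in W^{k+2,2}$ and $G(p,u)=0$, then $\Delta_hu\in W^{k+2,2}$, so $u\in W^{k+4,2}$ by elliptic regularity. Hence every solution in $W^{2,2}$ is smooth. We call a solution \textbf{rigid} if $L_{p,u}\colon W^{2,2}\to L^2$ is invertible. By Lemma \ref{lem:fredholm}, $L_{p,u}\colon W^{k+2,2}\to W^{k,2}$ is then invertible for all $k$.

Let $\mathcal Z\subset\PP$ be the union of the diagonal, $\MM(S)\times\TT(\overline S)$ and $\TT(S)\times\MM(\overline S)$.

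\begin{prop}\label{prop:solve}
There are a connected open set $\Omega\supset\mathcal Z$, invariant under $\MCG(S)$ and $\C^*$, and a smooth function $(p,x)\mapsto u_p(x)$ on $\Omega\times S$, such that:
\begin{enumerate}
\item each $u_p$ is a rigid solution of $G(p,\cdot)=0$;
\item $u_p$ is the real solution if $p$ is on the diagonal, and $u_p=0$ if $Q_1=0$ or $\overline{Q_2}=0$;
\item $u_{\phi^*p}=u_p\circ\phi$ for $\phi$ as in \textup{(H3)}.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the initial guess.} Consider the real solution of Example \ref{ex:real}. There $\Delta_h$ is a Riemannian Laplacian and $2e^{2u}+4fe^{-4u}>0$, so the solution is rigid, by the maximum principle and Lemma \ref{lem:fredholm}. By its uniqueness and the implicit function theorem for real-valued functions, it depends continuously, in $W^{2,2}$, on the point of $\MM(S)$.

Let $\|\cdot\|$ denote the supremum norm of a cubic differential in its own hyperbolic metric. For $p\in\PP$, let $u^0_p$ be the real solution attached to $(c_1,Q)$, where
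\[
Q=\big(\|Q_2\|/\|Q_1\|\big)^{1/2}\,Q_1\quad\text{if }Q_1\neq0,\qquad Q=0\quad\text{if }Q_1=0.
\]
Since $\|Q\|^2=\|Q_1\|\|Q_2\|$, the map $p\mapsto u^0_p$ is continuous on all of $\PP$. On the diagonal, $u_p^0$ is the real solution for $p$, by (H2). If $Q_1=0$ or $\overline{Q_2}=0$, then $f=0$ and $u^0_p=0$, and this solution is rigid by Theorem B and Lemma \ref{lem:fredholm}. So $u^0_p$ is a rigid solution for every $p\in\mathcal Z$.

\smallskip
\emph{Step 2: Newton's method.} On the open subset of $\PP\times W^{2,2}$ where $L_{p,u}$ is invertible, define the smooth map
\[
N_p(u)=u-L_{p,u}^{-1}\,G(p,u).
\]
Let $\Omega'$ be the set of $p$ for which all the iterates $N_p^n(u_p^0)$ are defined and converge in $W^{2,2}$ to a rigid solution, and call the limit $u_p$. For $p\in\mathcal Z$ the sequence is constant. Thus $\mathcal Z\subset\Omega'$, and (1) and (2) hold.

Let $p_0\in\Omega'$. The point $u_{p_0}$ is fixed by $N_{p_0}$, and the derivative of $N_{p_0}$ vanishes there. So there is a closed ball $\mathcal B$ centred at $u_{p_0}$ such that, for all $p$ near $p_0$, the map $N_p$ is a $\frac12$-contraction of $\mathcal B$ into itself. Some iterate $N^n_{p_0}(u^0_{p_0})$ lies in the interior of $\mathcal B$. By continuity, $N_p^n(u_p^0)$ is defined and lies in $\mathcal B$ for $p$ near $p_0$. Such $p$ belong to $\Omega'$, and $u_p$ is the only zero of $G(p,\cdot)$ in $\mathcal B$. Hence $\Omega'$ is open. By this uniqueness and the implicit function theorem in $W^{k+2,2}$, the map $p\mapsto u_p\in W^{k+2,2}$ is smooth near $p_0$ for every $k$. So $u_p(x)$ is smooth in $(p,x)$.

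\smallskip
\emph{Step 3: invariance.} The action of $\zeta\in\C^*$ fixes $h$ and $f$, and multiplies $Q$ by $\zeta/|\zeta|$. It therefore changes neither $N_p$ nor $u^0_p$. For $\phi$ as in (H3), pull-back by $\phi$ takes $h$, $f$ and $u^0_p$ to the same objects for $\phi^*p$, so it takes one Newton sequence to the other. Thus $\Omega'$ is invariant under both groups, and (3) holds. The set $\mathcal Z$ is connected, and we let $\Omega$ be the component of $\Omega'$ containing it. This component is invariant, because $\MCG(S)$ preserves $\mathcal Z$ and $\C^*$ is connected.
\end{proof}

For $p\in\Omega$, we define $\LL_\C(p)\in\chi(\pi_1(S),\SL(3,\C))$ to be the class of the holonomy that Proposition \ref{prop:sphere} attaches to $u_p$.

\subsection{Holomorphicity}\label{sec:holo}
We use the integrability theorem for holomorphic vector bundles \cite{KM} in its local form. Suppose that $\Theta_1,\dots,\Theta_n$ are smooth square matrix-valued functions of $s\in U\subset\C^n$, and that $\partial\Theta_j/\partial\overline s_k+\Theta_j\Theta_k$ is symmetric in $j$ and $k$. Then near each point there is a smooth invertible matrix $M(s)$ with $\partial M/\partial\overline s_j=\Theta_jM$ for all $j$.

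\begin{prop}\label{prop:holo}
The map $\LL_\C$ is holomorphic.
\end{prop}

\begin{proof}
\emph{Step 1: lifting $\partial/\partial\overline s_j$.} Let $s=(s_1,\dots,s_n)$ be holomorphic coordinates on an open set $U\subset\Omega$. By (H1), the forms
\[
dz,\quad dw,\quad ds_1,\dots,ds_n,\quad d\overline s_1,\dots,d\overline s_n
\]
are a complex coframe on $U\times\widetilde S$. They are closed, so the vector fields of the dual frame commute. The first two of these fields are tangent to the fibres $\{s\}\times\widetilde S$, where they are the fields $\partial_z$ and $\partial_w$ used so far. Let $Z_j$ be the field dual to $d\overline s_j$.

On functions of $s$ alone, $Z_j$ acts as $\partial/\partial\overline s_j$. It annihilates every holomorphic function of $(s,z,w)$. By \eqref{eq:holdata}, these include
\[
\delta,\quad H,\quad q_1(z),\quad q_2(w),\quad f,\quad \gamma'(z),\quad\gamma'(w),\quad z\circ\gamma=\gamma(z),\quad w\circ\gamma=\gamma(w).
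\]
The last two show that $\gamma_*Z_j$ satisfies the conditions defining $Z_j$. So $Z_j$ is $\pi_1(S)$-invariant.

\smallskip
\emph{Step 2: $Z_j$ annihilates the solution.} Write $u(s,x)=u_s(x)$. By Step 1, $Z_ju$ is a smooth function on $U\times S$. Apply $Z_j$ to the identity
\[
-\delta^2u_{zw}-e^{2u}+fe^{-4u}+1=0.
\]
Since $Z_j$ commutes with $\partial_z$ and $\partial_w$ and annihilates $\delta$ and $f$, we get $L_{s,u_s}(Z_ju)=0$ on each fibre. Rigidity gives $Z_ju=0$. It follows that $Z_j$ annihilates $E=e^{2u}H$, and hence the matrices $A$ and $B$ in \eqref{eq:AB}.

\smallskip
\emph{Step 3: $Z_j$ annihilates the holonomy.} On each fibre, let $F$ be the solution of $F_z=FA$, $F_w=FB$ that is the identity at a fixed point of $\widetilde S$. Then $F$ is smooth on $U\times\widetilde S$. By Step 2, $Z_jF$ solves the same equations, so $Z_jF=\Theta_j(s)F$ for smooth matrices $\Theta_j$. The expression
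\[
Z_kZ_jF=(\partial\Theta_j/\partial\overline s_k+\Theta_j\Theta_k)F
\]
is symmetric in $j$ and $k$. After shrinking $U$ around a given point, we may therefore choose $M$ as above and replace $F$ by $M^{-1}F$. This is still the matrix of a fundamental solution on each fibre, and now $Z_jF=0$.

By Step 1, $Z_j$ then annihilates all three factors in \eqref{eq:rho}. Their product $\rho(\gamma)$ is a function of $s$ alone, so $\partial\rho(\gamma)/\partial\overline s_j=0$ for all $j$ and $\gamma$. Thus $\rho$ is a local holomorphic lift of $\LL_\C$.
\end{proof}

\subsection{Proof of Theorem A}
Take $\Omega$ from Proposition \ref{prop:solve}. The map $\LL_\C$ is holomorphic by Proposition \ref{prop:holo}, and its values are holonomies of positive hyperbolic complex affine spheres by Proposition \ref{prop:sphere}. By Proposition \ref{prop:solve}(2) and Examples \ref{ex:real} and \ref{ex:bers}, it agrees with $\LL$ on the diagonal and with Bers' map on $\TT(S)\times\TT(\overline S)$.

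For equivariance, let $\phi$ be as in (H3), with a lift $\widetilde\phi$ to $\widetilde S$. By Proposition \ref{prop:solve}(3), the Blaschke metric and Pick tensor for $\phi^*p$ are the pull-backs of those for $p$. So if $\sigma$ is a fundamental solution of \eqref{eq:intrinsic} for $p$, with holonomy $\rho$, then $\sigma\circ\widetilde\phi$ is one for $\phi^*p$, with holonomy $\rho\circ\phi_*$.

For uniqueness, consider two holomorphic extensions of $\LL$ to $\Omega$. For each $\gamma\in\pi_1(S)$, the two resulting functions $\mathrm{tr}\,\rho(\gamma)$ are holomorphic and agree on the diagonal. The diagonal is a totally real submanifold of maximal dimension and $\Omega$ is connected, so they agree everywhere. Representations with the same character have conjugate semisimplifications, and hence define the same point of $\chi(\pi_1(S),\SL(3,\C))$. The two extensions are therefore equal. \qed

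\end{document}
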